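\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{context}[equation]{Context}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand\bB{{\mathbf B}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bK{{\mathbf K}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\newcommand\Gso{{(\bG^\sigma)^0}}
\newcommand\Gtso{{(\bG^{t\sigma})^0}}
\newcommand\Tso{{(\bT^\sigma)^0}}
\newcommand\AZ{\mathrm{AZ}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}

\title{Centers of quasi-semisimple centralizers}
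\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the bound of Digne and Michel for the exponent of the
group of components of the center of the connected centralizer of a
quasi-semisimple element. The classification of isolated elements is replaced
by the reordering of one sum of roots.
\end{abstract}
\maketitle

\section*{Introduction}
This note is about the center of the connected centralizer of a
quasi-semisimple element in a possibly disconnected reductive group.

The ground field $k$ is algebraically closed, of any characteristic $p\geq0$.
Let $\bG$ be the identity component of the group. An element $\sigma$ is
\emph{quasi-semisimple} when it normalizes a Borel subgroup $\bB$ of $\bG$ and
a maximal torus $\bT$ of $\bB$; we fix such $\sigma$, $\bB$ and $\bT$. It is
\emph{quasi-central} when, in addition,
$\dim\bG^\sigma\geq\dim\bG^{g\sigma}$ for all $g\in\bG$.

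Let $n_\sigma$ be the order of $\sigma$ as an outer automorphism of $\bG$. The
symbol $e(\ )$ stands for the order of an element or the exponent of a group,
and $\AZ(\bK)$ for $Z(\bK)/Z^0(\bK)$. In answer to a question of Bonnaf\'e,
Digne and Michel gave the following result \cite[Theorem 3.11]{DM}.

\begin{quote}\itshape
Suppose that $\sigma$ is quasi-central and $Z(\bG)$ is connected. Then
$e(\AZ(\Gtso))$ divides $n_\sigma e(t)$ for every $t\in\Tso$ of finite order.
\end{quote}

Their proof, the only one we know, makes four reductions: to an isolated
element, to the case $Z(\bG)=[Z(\bG),\sigma]$, to an adjoint group, and to a
simple group. It then uses the description of isolated classes by the vertices
of an alcove, which extends \cite{Bon} and rests on a parameterization of
quasi-semisimple classes by orbits of an extended affine Weyl group. Alcoves
are the usual tool for such questions. See \cite{Re} for automorphisms of
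finite order in characteristic $0$, and see \cite[\S3.1]{Co}, which follows
\cite{St75}, for the prime divisors of the above exponent when $\sigma=1$.

The proof below makes no reduction. It uses neither affine Weyl groups nor any
classification of conjugacy classes or of simple groups, and it relies on no
result of \cite{DM}. It is arranged as follows.

In the first section we express the roots of $\Gtso$ through a root system
$\Phi$ made of sums of $\sigma$-orbits of roots. This material is essentially
known. Lemma \ref{orbits} goes back to \cite{St}. The system $\Phi$ is the
union of the two reduced systems of norms of \cite[\S3]{Ha}, which also appear
in \cite[2.3]{DM02} and \cite[Proposition 2.3]{DM}. Proposition \ref{Psi} is a
variant of \cite[Proposition 2.7]{DM}. We prove what we need from two basic
facts on fixed points, recalled as (A) and (B).

In the second section we prove the statement on root lattices which replaces
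the classification. The reordering used there is classical (compare
\cite[Ch.~VI, \S1, no.~6, Prop.~19]{Bou}). Our contribution is to obtain the
bound by stopping the reordered sum at a suitable term, and to do this in the
possibly non-reduced system $\Phi$, which spans all the $\sigma$-fixed elements
of the root lattice.

In the third section we deduce Theorem \ref{main}, which contains the result
above and allows $Z(\bG)$ to be disconnected. We end with an example where the
bound is attained.

\section{Orbits of roots and centralizers}
\subsection*{The root system $\Phi$}
Let $X=X(\bT)$ and $V=X\otimes\BQ$. Let $\Sigma\subset X$ be the root system
of $\bG$ and $W$ its Weyl group. The element $\sigma^{n_\sigma}$ acts on $\bG$
as an element of $N_\bG(\bT)\cap\bB=\bT$, hence acts trivially on $V$. We give
$V$ a scalar product invariant under $W$ and $\sigma$, and we let
$\pi=n_\sigma^{-1}\sum_{i=1}^{n_\sigma}\sigma^i$ be the projection onto
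$V^\sigma$.

Put $\bS=\Tso$. Its cocharacters are the $\sigma$-fixed cocharacters of $\bT$,
so restriction identifies $V^\sigma$ with $X(\bS)\otimes\BQ$. The restriction
of $x\in X$ to $\bS$ then becomes $\pi(x)$.

For $\alpha\in\Sigma$, let $\CO(\alpha)$ be its $\sigma$-orbit and
$\bar\alpha=|\CO(\alpha)|\pi(\alpha)$ the sum of this orbit. We have
$\bar\alpha\ne0$, since $\sigma$ preserves the positive roots. As in
\cite{DM}, an orbit is called \emph{special} when two of its elements add up
to a root. We set
$$\Sigma_\alpha^+=\{\beta\in\Sigma\mid\pi(\beta)\in\BQ_{>0}\bar\alpha\}.$$

\begin{lemma}\label{orbits}
The set $\Sigma_\alpha^+$ is a positive system in a root system of type
$(A_{d_\alpha})^m$, for some $m\geq1$ and $d_\alpha\in\{1,2\}$, and $\sigma$
permutes its simple roots transitively.
\end{lemma}
\begin{proof}
The roots in the subspace $\pi^{-1}(\BQ\bar\alpha)$ form a root system. As
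$\pi$ vanishes on no root, $\Sigma_\alpha^+$ is a $\sigma$-stable positive
system in it. The sums of the orbits of simple roots are linearly independent
and lie on one line, so there is only one such orbit. Hence all simple roots
have the same length, and the same number of neighbors in the Dynkin diagram.
This number is $0$ or $1$, because the diagram is a forest.
\end{proof}

Thus if $d_\alpha=1$, then $\Sigma_\alpha^+$ is a single orbit, which is not
special. If $d_\alpha=2$, it consists of a special orbit of $2m$ simple roots
and a non-special orbit of $m$ roots, with the same sum. The latter roots have
the form $\gamma+\sigma^m(\gamma)$ with $\gamma$ in the special orbit. In both
cases the roots of the non-special orbit are pairwise orthogonal.

\begin{proposition}\label{Phi}
The set $\Phi=\{\bar\alpha,\ d_\alpha\bar\alpha\mid\alpha\in\Sigma\}$ is a
root system in its span, possibly non-reduced, and
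$\BZ\Phi=(\BZ\Sigma)^\sigma$.
\end{proposition}
\begin{proof}
Let $\CO(\beta)$ be the non-special orbit in $\Sigma_\alpha^+$, and let
$w_\alpha$ be the product of the reflections in its elements. These reflections
commute, so $w_\alpha\in W^\sigma$, and therefore $w_\alpha$ stabilizes $\Phi$.
For $x\in V^\sigma$ we have
$$w_\alpha(x)=x-\sum_{\beta'\in\CO(\beta)}\langle x,\beta'^\vee\rangle\beta'
=x-\langle x,\beta^\vee\rangle\bar\alpha,$$
so $w_\alpha$ acts on $V^\sigma$ as the reflection along $\bar\alpha$. If
$d_\alpha=2$, then $\beta^\vee=\gamma^\vee+\sigma^m(\gamma^\vee)$ for some root
$\gamma$, so $\langle x,\beta^\vee\rangle=2\langle x,\gamma^\vee\rangle$. In
both cases $x-w_\alpha(x)\in\BZ d_\alpha\bar\alpha$ for all $x\in\Phi$, which
is the integrality axiom for $\bar\alpha$ and for $d_\alpha\bar\alpha$.

Since $\sigma$ permutes the simple roots of $\Sigma$, the sums of their orbits
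generate $(\BZ\Sigma)^\sigma$. This gives the last assertion.
\end{proof}

\subsection*{The roots of a centralizer}
For $\theta\in\bT\cdot\sigma$ and $\alpha\in\Sigma$, let $C_{\theta,\alpha}$
be the scalar by which $\theta^{|\CO(\alpha)|}$ acts on the root space
$\mathfrak g_\alpha$ of the Lie algebra of $\bG$. It is constant on each orbit,
and expanding $(t\sigma)^{|\CO(\alpha)|}$ gives
\begin{equation}\label{C}
C_{t\sigma,\alpha}=\bar\alpha(t)\,C_{\sigma,\alpha}\qquad(t\in\bT).
\end{equation}
We use the following two results.
\begin{itemize}
\item[(A)] For $\theta\in\bT\cdot\sigma$, the group $(\bG^\theta)^0$ is
reductive with maximal torus $\bS$. Its roots are the $\pi(\alpha)$ for the
$\alpha\in\Sigma$ such that $C_{\theta,\alpha}=1$, special orbits being left
out if $p=2$. See \cite[8.2 and its proof]{St}, \cite[1.8]{DM94} and
\cite[2.1]{DM02}.
\item[(B)] If $\sigma$ is quasi-central, every element of $W^\sigma$ has a
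representative in $\Gso$. See \cite[1.15]{DM94}, whose proof is completed in
\cite{DM02}.
\end{itemize}

\begin{context}\label{context}
From here on $\sigma$ is quasi-central and $t\in\bT$. We put
$$\bH=\Gtso\qquad\text{and}\qquad\Psi=\{a\in\Phi\mid a(t)=1\}.$$
\end{context}

\begin{proposition}\label{Psi}
The roots of $\bH$ lie in $\BQ\Psi$, and the elements of $\Psi$ are trivial on
$Z(\bH)$.
\end{proposition}
\begin{proof}
We first check that for $\theta\in\bT\cdot\sigma$ and $\alpha\in\Sigma$,
\begin{equation}\label{ray}
(\bG^\theta)^0\text{ has a root in }\BQ_{>0}\bar\alpha
\iff C_{\theta,\alpha}^{d_\alpha}=1.
\end{equation}
For $d_\alpha=1$ this is (A). For $d_\alpha=2$, take $\gamma$ in the special
orbit of $\Sigma^+_\alpha$, of size $2m$, and take
$0\ne v\in\mathfrak g_\gamma$. The bracket $[v,\theta^mv]$ is non-zero, since
the structure constants in type $A_2$ are $\pm1$, and $\theta^m$ sends it to
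$[\theta^mv,C_{\theta,\gamma}v]=-C_{\theta,\gamma}[v,\theta^mv]$. So the
scalars attached to the two orbits in $\Sigma_\alpha^+$ are opposite, and
\eqref{ray} follows from (A), whether or not $p=2$.

By (B), the reflection $w_\alpha$ of $V^\sigma$ belongs to the Weyl group of
$\Gso$, so this group has a root in $\BQ_{>0}\bar\alpha$. Hence
$C_{\sigma,\alpha}^{d_\alpha}=1$ for all $\alpha$. By \eqref{C} and
\eqref{ray}, the group $\bH$ thus has a root in $\BQ_{>0}\bar\alpha$ if and
only if $d_\alpha\bar\alpha\in\Psi$. The first assertion follows.

Let $a\in\Psi$, say $a=\bar\alpha$ or $a=d_\alpha\bar\alpha$. Then
$d_\alpha\bar\alpha\in\Psi$, so $\bH$ has a root $\pi(\beta)$ with
$\beta\in\Sigma_\alpha^+$. For $z\in Z(\bH)\subset\bS$ we get
$\bar\alpha(z)=\bar\beta(z)=\beta(z)^{|\CO(\beta)|}=1$, whence $a(z)=1$.
\end{proof}

\section{Sums of roots}
In this section $R$ is any root system, reduced or not, with an invariant
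scalar product. We use two facts from \cite[Ch.~VI, \S1]{Bou}.
\begin{itemize}
\item[(R1)] If $a,b\in R$ and $(a,b)<0$, then $a+b\in R\cup\{0\}$ (no.~3,
corollary of Th.~1).
\item[(R2)] If $U$ is a subspace, every basis of the root system $R\cap U$ is
contained in a basis of $R$ (no.~7, Prop.~24).
\end{itemize}

\begin{lemma}\label{reorder}
A finite family of roots with sum $0$ can be ordered so that every partial sum
lies in $R\cup\{0\}$.
\end{lemma}
\begin{proof}
We pick the terms one at a time. Let $s\in R\cup\{0\}$ be the sum of those
already picked. If $s=0$, any remaining term can come next. Otherwise the
remaining terms have sum $-s$, so one of them, say $b$, satisfies $(s,b)<0$.
By (R1) we can pick $b$.
\end{proof}

\begin{proposition}\label{lattice}
Let $f\geq1$, let $\chi:\BZ R\to k^\times$ be a homomorphism with $\chi^f=1$,
and let $R_\chi=R\cap\ker\chi$. Then
$$f\cdot(\BZ R\cap\BQ R_\chi)\subset\BZ R_\chi.$$
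\end{proposition}
\begin{proof}
By (R2), the space $\BQ R_\chi$ has a basis made of roots which is part of a
$\BZ$-basis of $\BZ R$. These roots generate $\BZ R\cap\BQ R_\chi$, so it is
enough to show that $fa\in\BZ R_\chi$ when $a\in R\cap\BQ R_\chi$.

Since $R_\chi=-R_\chi$, clearing denominators gives a relation
$$\underbrace{a+\cdots+a}_{l\text{ terms}}+b_1+\cdots+b_r=0
\qquad\text{with $l\geq f$ and $b_1,\ldots,b_r\in R_\chi$.}$$
Order its terms as in Lemma \ref{reorder}, and stop at the $f$-th of the $l$
copies of $a$. The partial sum $s$ obtained lies in $R\cup\{0\}$ and is
congruent to $fa$ modulo $\BZ R_\chi$. Then $\chi(s)=\chi(a)^f=1$, so
$s\in R_\chi\cup\{0\}$. Hence $fa\in\BZ R_\chi$.
\end{proof}

\section{The center of $\Gtso$}
Recall that the center of a connected reductive group $\bK$ is the common
kernel of its roots on a maximal torus. Consequently a character of this torus
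is trivial on $Z^0(\bK)$ exactly when it is a rational combination of roots.
Also, $\AZ(\bK)$ is dual to the $p'$-torsion of the quotient of the character
lattice by the root lattice (to the whole torsion if $p=0$).

\begin{theorem}\label{main}
Let $\sigma$ be quasi-central, let $t\in\bT$, and let $f\geq1$ be such that
$\bar\alpha(t)^f=1$ for all $\alpha\in\Sigma$. Then
$$e(\AZ(\Gtso))\quad\text{divides}\quad n_\sigma\cdot f\cdot e(\AZ(\bG)).$$
In particular, if $Z(\bG)$ is connected and $t$ has finite order, this
exponent divides $n_\sigma e(t)$.
\end{theorem}
\begin{proof}
We keep the notation of Context \ref{context}. Let $c=e(\AZ(\bG))$. The
torsion subgroup of $X/\BZ\Sigma$ has exponent $cq$, where $q$ is a power of
$p$ (and $q=1$ if $p=0$).

Let $z\in Z(\bH)\subset\bS$, and let $x\in X$ be trivial on $Z^0(\bH)$. The
restriction $\pi(x)$ is a rational combination of roots of $\bH$, so by
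Proposition \ref{Psi} the $\sigma$-fixed character
$$y=x+\sigma(x)+\cdots+\sigma^{n_\sigma-1}(x)=n_\sigma\pi(x)$$
lies in $\BQ\Psi\subset\BQ\Sigma$. Thus $cqy$ lies in $(\BZ\Sigma)^\sigma$,
which is $\BZ\Phi$ by Proposition \ref{Phi}. Proposition \ref{lattice}, applied
to $R=\Phi$ and to evaluation at $t$, gives $fcqy\in\BZ\Psi$. By Proposition
\ref{Psi} again,
$$1=y(z)^{fcq}=x(z^{n_\sigma fc})^q.$$
The only $q$-th root of unity in $k$ is $1$. So every character of $\bT$ which
is trivial on the closed subgroup $Z^0(\bH)$ is trivial on $z^{n_\sigma fc}$.
This means that $z^{n_\sigma fc}\in Z^0(\bH)$.

The last assertion is the case $c=1$, $f=e(t)$.
\end{proof}

\begin{example}\label{sharp}
The product $n_\sigma e(t)$ cannot be replaced by the least common multiple.
Let $p\neq2$, write $\{\pm1\}$ for the center of $\Spin_7$, and let $\bG$ be
the quotient of $\Spin_7\times\Spin_7\times k^\times$ by the group of triples
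of signs with product $1$. Its center is the image of $k^\times$, so it is
connected. Let $\sigma$ invert the last coordinate. Then $n_\sigma=2$ and
$\Gso$ is the derived group. The derived group contains every
$(\bG^{g\sigma})^0$, so $\sigma$ is quasi-central.

Let $u\in\Spin_7$ lift an involution of $\SO_7$ whose $(-1)$-eigenspace has
dimension $6$. Its connected centralizer is $\Spin_6\simeq\SL_4$, with center
generated by $u$, and $u^2=-1$. The image $t$ of $(u,u,1)$ has order $2$, and
lies in $\Tso$ if we choose $\bT$ to contain it. We have
$$\Gtso\simeq(\SL_4\times\SL_4)/\langle(-1,-1)\rangle.$$
In this semisimple group the image of $(u,1,1)$ is central of order
$4=n_\sigma e(t)$.
\end{example}

\begin{remark}
The reduction to the adjoint group in the arXiv text of \cite{DM} asserts that
$e(\AZ(\Gtso))$ divides the least common multiple of $n_\sigma$ and of the
corresponding exponent for $\bG/Z(\bG)$. This fails in Example \ref{sharp}:
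the connected centralizer in $\bG/Z(\bG)$ is $\SO_6\times\SO_6$, so both
numbers are equal to $2$. Theorem \ref{main} shows that the statement of
\cite[Theorem 3.11]{DM} is not affected.
\end{remark}

\end{document}
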